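\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[$\dbar$ on analytic polyhedra]{Uniform estimates for $\dbar$ on analytic polyhedra and singularities of boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sup-norm estimates for $\dbar$ on an analytic polyhedron in $\C^n$ are shown to be governed by the singularities of the complex curves that fill its edges. Under a mild finiteness condition, the estimates hold if these curves have only nodes and cusps. Any other reduced singularity, away from the vertices, destroys them. As a consequence, the estimates fail on some polynomial polyhedra in $\C^2$, and they hold on generic analytic polyhedra in $\C^n$ exactly when $n\le 6$. The method also gives $L^p$ estimates, $1\le p\le\infty$, on every convex polytope.
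\end{abstract}

\maketitle

\section*{Introduction}

Let $W\subset\C^n$, $n\ge2$, be a pseudoconvex open set and let $g_1,\dots,g_N$ be holomorphic on $W$. If $\Pi=\{z\in W:|g_j(z)|\le1\text{ for all }j\}$ is compact, the open set
\[
\Omega=\{z\in W:|g_j(z)|<1\text{ for all }j\},
\]
assumed nonempty, is an \emph{analytic polyhedron}. Say that the \emph{uniform estimate holds} on $\Omega$ if every bounded $\dbar$-closed $(0,1)$-form $f$ equals $\dbar u$ for some $u$ with $\|u\|_\infty\le C\|f\|_\infty$. This paper asks which analytic polyhedra have this property.

The question goes back to Henkin's note \cite{Henkin71} on nondegenerate Weil polyhedra. Sergeev and Henkin \cite{SH} proved uniform estimates for pseudoconvex polyhedra in general position, and studied how far that requirement can be relaxed. Recent work has concentrated on the simplest polyhedra, products of planar domains. Chen and McNeal \cite{CM1,CM2} constructed solution operators on products and on the Hartogs triangle, with $L^p$ bounds that involve derivatives of the data. They also pointed out that Kerzman's question \cite{Kerzman} about merely bounded data was still open on the bidisc. After \cite{FP,DPZ}, that question was answered by Yuan \cite{Yuan} and Li \cite{Li}. See \cite{KN} for recent results on Hartogs triangles.

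In the negative direction, the uniform estimate fails on certain smoothly bounded pseudoconvex domains of infinite type \cite{Sibony,FS}. Du \cite{Du} has recently shown that it can also fail on domains of finite type.

The answer for polyhedra turns out to depend on the complex curves in the boundary. For $I\subset\{1,\dots,N\}$, put
\[
g_I=(g_i)_{i\in I},\qquad dg_I=\bigwedge_{i\in I}dg_i,\qquad
\sigma_I=\{z\in\Pi:|g_i(z)|=1\text{ for }i\in I\}.
\]
If $|I|=n-1$, call $\sigma_I$ an \emph{edge}, and call the fibers of $g_I$ through its points \emph{leaves}. Only the points of a leaf that lie in $\sigma_I$ are considered. A \emph{vertex} is a point of some $\sigma_I$ with $|I|=n$.

A leaf is \emph{reduced} at $a$ if, near $a$, the form $dg_I$ has no zero on the leaf except possibly $a$. Suppose a holomorphic change of coordinates at $a$, together with multiplication by an invertible holomorphic matrix, turns $g_I-g_I(a)$ into
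\begin{equation}\label{E:normal}
(x^2-y^d,\,v_1,\dots,v_{n-2}).
\end{equation}
The leaf is then \emph{smooth} at $a$ if $d=1$, has a \emph{node} if $d=2$, and has a \emph{cusp} if $d=3$.

\begin{definition}\label{D:reduced}
An analytic polyhedron is \emph{reduced} if
\begin{enumerate}
\item[(R1)] every leaf is reduced at each of its points, and
\item[(R2)] when $|I|=n$, each point of $\sigma_I$ is isolated in its fiber of $g_I$.
\end{enumerate}
\end{definition}

These conditions are much weaker than the classical one, that $dg_I\ne0$ on $\sigma_I$ for $|I|\le n$. In particular, the faces need not meet transversally.

\begin{theorem}\label{T:main}
Let $\Omega\subset\C^n$ be a reduced analytic polyhedron.
\begin{enumerate}
\item[(a)] If the only singularities of the leaves are nodes and cusps, the uniform estimate holds on $\Omega$, with a linear solution operator.
\item[(b)] If a leaf has any other singularity at a point that is not a vertex, there is a $\dbar$-closed $(0,1)$-form $f$, continuous on $\overline\Omega$, for which $\dbar u=f$ has no bounded solution.
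\end{enumerate}
\end{theorem}

Nothing is assumed about the singularities of the higher dimensional varieties in the boundary. The theorem is already of interest in $\C^2$. On
\begin{equation}\label{E:example}
\Omega_d=\left\{|z_1|<1,\ |z_2|<1,\ |1+z_1^d+z_2^d|<1\right\},
\end{equation}
the uniform estimate holds for $d\le2$ and fails for $d\ge3$. For each $p>2$, the $L^p$ estimate also fails once $d$ is large; see Section \ref{SS:example}. I know of no earlier analytic polyhedron on which these estimates fail.

Theorem \ref{T:main} settles the question for generic polyhedra, and the outcome depends on the dimension. Perturbations are defined at the start of Section \ref{S:generic}.

\begin{theorem}\label{T:generic}
For each $n\ge2$ there is an integer $k$ with the following property. Given an analytic polyhedron in $\C^n$, perturb its defining functions by small polynomials of degree at most $k$. For almost every such perturbation:
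\begin{enumerate}
\item[(a)] the uniform estimate holds if and only if the leaves have no singularities other than nodes and cusps;
\item[(b)] if $n\le6$, the uniform estimate holds.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] for each $n\ge7$ there is a polynomial polyhedron in $\C^n$ such that the uniform estimate fails on all of its sufficiently small holomorphic perturbations.
\end{enumerate}
\end{theorem}

Convex polytopes are analytic polyhedra that are often not reduced, because their faces can be linearly dependent. Section \ref{S:polytopes} shows that $L^p$ estimates hold on all of them, for $1\le p\le\infty$.

The proof of Theorem \ref{T:main}(a) uses the weighted formulas of Berndtsson and Andersson \cite{BA}, in the notation of \cite{Andersson}. Section \ref{S:formulas} splits the kernel dyadically in each of the variables $g_j$. Integration by parts in the variable of smallest scale makes the pieces summable. This is a version of the device used on product domains in \cite{Henkin71,FP,DPZ}. The resulting integrals are reduced in Section \ref{S:edges} to the integral of $|dg_I|^{-1}$ over curves. In Section \ref{S:estimate} this gives the estimate near the vertices, and a maximum principle along curves extends it to $\Omega$.

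Section \ref{S:necessity} shows that the same integral must be finite if the uniform estimate holds. It is finite precisely at smooth points, nodes and cusps. Testing an estimate on analytic sets near the boundary is an idea of Sibony \cite{Sibony}. The $\dbar$-equation on singular curves is studied in \cite{FG,AS}. Singular curves also appear in \cite{Du}, which is the closest precedent for part (b) known to me.

Theorem \ref{T:main} does not decide the case in which singularities worse than nodes and cusps occur only at vertices. Forms of higher degree are not treated.

\section{Weighted integral formulas}\label{S:formulas}

In this section $\Omega$ is any analytic polyhedron. For $r<1$, let $\Omega_r$ and $\Pi_r$ be defined like $\Omega$ and $\Pi$, with $1$ replaced by $r$.

\subsection{The formalism}
Fix $z\in W$. All forms below are forms in the variable $\zeta$. Let $\iota$ be contraction with $2\pi i\sum(\zeta_k-z_k)\,\partial/\partial\zeta_k$, and set $\nabla=\iota-\dbar$. This is an antiderivation with $\nabla^2=0$. The Bochner--Martinelli form
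\[
B=\sum_{m=1}^n b\wedge(\dbar b)^{m-1},\qquad b=\frac{\partial|\zeta-z|^2}{2\pi i\,|\zeta-z|^2},
\]
satisfies $\nabla B=1-[z]$, where $[z]$ is the point mass at $z$ regarded as an $(n,n)$-current; see \cite{Andersson}. Its components satisfy $|B_{m,m-1}|\le C|\zeta-z|^{1-2m}$.

Let $\Gamma=\Gamma_{0,0}+\dots+\Gamma_{n,n}$ be a $C^1$ form supported in $\Pi_r$, with $\nabla\Gamma=0$. Let $U$ be smooth near $\Pi_r$, and write $f=\dbar U$ and $L_\Gamma(U)=\int U\,\Gamma_{n,n}$. The $(n,n)$ component of $\nabla(UB\wedge\Gamma)$ has integral $0$, so
\begin{equation}\label{E:BM}
L_\Gamma(U)-\Gamma_{0,0}(z)U(z)=\int f\wedge(B\wedge\Gamma)_{n,n-1}.
\end{equation}
If $\Gamma=\nabla A$, with $A$ of class $C^1$ and supported in $\Pi_r$, the same argument applied to $UA$ gives
\begin{equation}\label{E:Stokes}
L_\Gamma(U)=\int f\wedge A_{n,n-1}.
\end{equation}

By Hefer's lemma \cite{Range}, there are $(1,0)$-forms $h_j$, with coefficients holomorphic in $(\zeta,z)\in W\times W$, such that $\iota h_j=g_j(\zeta)-g_j(z)$. Write $h_T=\bigwedge_{i\in T}h_i$. Since $2\pi i\,h_j=dg_j$ when $\zeta=z$,
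\begin{equation}\label{E:hefer}
|h_T|\le C\big(|dg_T(\zeta)|+|\zeta-z|\big)\qquad\text{on }\Pi\times\Pi.
\end{equation}

Let $\psi\in C^2(\C)$, and suppose that $k(\lambda)=\psi_{\bar\lambda}(\lambda)/(\lambda-g_j(z))$ is of class $C^1$. Define
\[
[\psi]_j=\psi(g_j)-k(g_j)\,d\bar g_j\wedge h_j,\qquad g_j=g_j(\zeta).
\]
Direct computation gives $\nabla[\psi]_j=0$. If $\psi$ vanishes near $g_j(z)$, then
\begin{equation}\label{E:exact}
[\psi]_j=\nabla\left(\frac{\psi(g_j)\,h_j}{g_j(\zeta)-g_j(z)}\right).
\end{equation}

\subsection{A holomorphic projection}
Fix $0<\eta\le1/4$, and let $1-\eta/2<r<1$. Constants may depend on $\eta$, but never on $r$ or $z$. Choose a smooth function $\chi$ equal to $1$ for $|\lambda|\le1-2\eta$ and to $0$ for $|\lambda|\ge1-\eta$. For $|w|<r$, put
\[
\beta=\frac{r^2-|\lambda|^2}{r^2-\bar\lambda w},\qquad
\phi_w(\lambda)=\chi(\lambda)+(1-\chi(\lambda))\beta^3\quad\text{for }|\lambda|\le r,
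\]
and $\phi_w(\lambda)=0$ for $|\lambda|>r$. Then $\phi_w$ is $C^2$ in $\lambda$ and holomorphic in $w$, and $\phi_w(w)=1$. For $|\lambda|\le r$,
\[
|\beta|\le2,\qquad 1-\beta=\frac{\bar\lambda(\lambda-w)}{r^2-\bar\lambda w},\qquad
\beta_{\bar\lambda}=\frac{-r^2(\lambda-w)}{(r^2-\bar\lambda w)^2},
\]
and $|r^2-\bar\lambda w|\ge r\max(|\lambda-w|,\,r-|w|)$. Hence $(\phi_w)_{\bar\lambda}/(\lambda-w)$ is $C^1$ in $\lambda$, holomorphic in $w$, and supported in $1-2\eta\le|\lambda|\le r$. It satisfies
\begin{equation}\label{E:kbound}
\left|\frac{(\phi_w)_{\bar\lambda}}{\lambda-w}\right|\le\frac{C}{(|\lambda-w|+r-|w|)^2}.
\end{equation}

\begin{definition}
For $z\in\Omega_r$, let $G=\bigwedge_{j=1}^N[\phi_{g_j(z)}]_j$ and $P_rU(z)=L_G(U)$.
\end{definition}

The function $P_rU$ is holomorphic on $\Omega_r$ for every $U\in L^1(\Pi_r)$. By \eqref{E:BM}, $P_r$ reproduces functions holomorphic near $\Pi_r$. Thus $U-P_rU$ solves $\dbar u=f$ and depends only on $f$.

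\subsection{Dyadic decomposition}\label{SS:dyadic}
Fix $z\in\Omega_r$ and a number $\delta_*=2^{-M}\eta$, $M\ge1$, with $\delta_*\le r-|g_j(z)|$ for all $j$. Let $\theta$ be smooth, equal to $1$ on $|\lambda|\le1/2$ and to $0$ on $|\lambda|\ge1$. For each $j$, write $w=g_j(z)$ and $\theta_\delta(\lambda)=\theta((\lambda-w)/\delta)$. Split $\phi_w$ into terms, each having a \emph{scale} and each being either \emph{inner} or \emph{outer}, as follows.

If $|w|\le1-\eta$, the only term is $\phi_w$ itself. It is inner and has scale $2$. If $|w|>1-\eta$, write
\[
\phi_w=\phi_w(1-\theta_\eta)+\sum_{\nu=0}^{M-1}\phi_w\big(\theta_{2^{-\nu}\eta}-\theta_{2^{-\nu-1}\eta}\big)+\phi_w\theta_{\delta_*}.
\]
The scales are $2$, $2^{-\nu}\eta$ and $\delta_*$, respectively. The last term is inner and the others are outer.

Let $\psi$ be a term of scale $\delta$, and let $k=\psi_{\bar\lambda}/(\lambda-w)$. By \eqref{E:kbound} and the construction:
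\begin{enumerate}
\item[(P1)] $|\psi|\le C$, $|k|\le C\delta^{-2}$, and $\psi$ is supported in $\{|\lambda|\le r,\ |\lambda-w|\le\delta\}$.
\item[(P2)] $k$ is supported in $|\lambda|\ge1-2\eta$. So is $\psi$, if $\delta\le\eta$.
\item[(P3)] If $\psi$ is inner, then $\psi(w)=1$. If $\psi$ is outer, then $\psi=0$ for $|\lambda-w|\le\eta\delta/4$.
\end{enumerate}

Expanding $G$ gives a finite sum of \emph{pieces} $\Gamma=\bigwedge_j[\psi_j]_j$, where $\psi_j$ has scale $\delta_j$. Exactly one piece, $\Gamma^*$, has only inner factors. For any other piece, $\Gamma_{0,0}(z)=0$; let $\delta(\Gamma)$ be the smallest of its outer scales. Then
\begin{equation}\label{E:sum}
P_rU(z)-U(z)=\big(L_{\Gamma^*}(U)-U(z)\big)+\sum_{\Gamma\ne\Gamma^*}L_\Gamma(U).
\end{equation}
The smallest outer scale is at most the geometric mean of the outer scales. Summing geometric series therefore gives
\begin{equation}\label{E:summable}
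\sum_{\Gamma\ne\Gamma^*}\delta(\Gamma)^\ve\le C_\ve\qquad\text{for every }\ve>0,
\end{equation}
with $C_\ve$ independent of $M$.

For a given piece, put
\[
\delta_T=\prod_{i\in T}\delta_i,\qquad
E_T=\{\zeta\in\Pi:|g_i(\zeta)|\ge1-2\eta\text{ for }i\in T\},
\]
and let $K$ be the set where $g_i(\zeta)\in\supp\psi_i$ for all $i$. By \eqref{E:BM}, (P1) and (P2),
\begin{equation}\label{E:K1}
\big|L_\Gamma(U)-\Gamma_{0,0}(z)U(z)\big|\le C\sum_{|T|\le n-1}\frac1{\delta_T^2}\int_{K\cap E_T}\frac{|f|\,|dg_T|\,|h_T|}{|\zeta-z|^{2(n-|T|)-1}}\,dV.
\end{equation}
If $\psi_j$ is outer, \eqref{E:exact} shows that $\Gamma=\nabla A$ with
\[
A=\frac{\psi_j(g_j)\,h_j}{g_j(\zeta)-g_j(z)}\wedge\bigwedge_{i\ne j}[\psi_i]_i.
\]
Then \eqref{E:Stokes} and (P1)--(P3) give
\begin{equation}\label{E:K2}
|L_\Gamma(U)|\le C\sum_{|T|=n-1,\ j\notin T}\frac1{\delta_j\delta_T^2}\int_{K\cap E_T}|f|\,|dg_T|\,|h_j\wedge h_T|\,dV.
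\end{equation}

\section{Integrals near the edges}\label{S:edges}

The hypothesis on nodes and cusps enters only through the next lemma. For a map $F$ into $\C^{n-1}$, write $dF=dF_1\wedge\dots\wedge dF_{n-1}$. The symbol $B_\rho$ denotes an arbitrary ball of radius $\rho$.

\begin{lemma}\label{L:curve}
Let $F_t(\zeta)\in\C^{n-1}$ be holomorphic in $(\zeta,t)$ near $(a,0)\in\C^n\times\C^L$. Suppose the fiber of $F_0$ through $a$ is smooth at $a$, or has a node or cusp there. Then there are a ball $V$ about $a$ and $t_0,C>0$ such that
\[
\int_{V\cap B_\rho\cap F_t^{-1}(\Lambda)}|dF_t|^{2-s}\,dV\le C\rho^{2-3s/2}\operatorname{vol}(\Lambda)
\]
for $|t|\le t_0$, all measurable $\Lambda\subset\C^{n-1}$, and $s\in\{0,1,5/4\}$.
\end{lemma}

\begin{proof}
By the coarea formula, it suffices to prove
\begin{equation}\label{E:curve}
\int_{V\cap B_\rho\cap F_t^{-1}(\lambda)}|dF_t|^{-s}\,dA\le C\rho^{2-3s/2}
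\end{equation}
uniformly in $t$ and $\lambda$. Absorb $\lambda-F_0(a)$ into the parameter $t$, so that the curves are $F_t=0$.

Put $F_0$ in the form \eqref{E:normal}, with $d\le3$. Take the last $n-2$ components of $F_t$ as coordinates $v$, and reduce the first component modulo $v$. Apply Weierstrass preparation in $x$ and complete the square. Then apply preparation in $y$ and absorb the square root of the unit into $x$. The curve becomes
\[
v=0,\qquad x^2=q(y),
\]
where $q$ is a monic polynomial of degree $d$ depending on $t$. These changes alter lengths, and the size of $dF_t$ on the curve, by bounded factors only.

The projections of the curve to $x$ and to $y$ are at most $3$-to-$1$. This proves \eqref{E:curve} for $s=0$.

Let $1\le s\le5/4$. On each of the two sheets over the $y$-plane,
\[
|dF_t|\approx|q|^{1/2}+|q'|,\qquad dA\approx\frac{|q|+|q'|^2}{|q|}\,dA(y).
\]
Let $\varrho\le1$ be the distance from $y$ to the nearest root of $q$. Then $|q|\ge\varrho^3$ and $|q'/q|\le3/\varrho$. So the integrand with respect to $dA(y)$ is at most a constant times
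\[
|q|^{-s/2}+\left|\frac{q'}q\right|^{2-s}|q|^{1-s}\le\varrho^{-3s/2}+3\varrho^{1-2s}\le4\varrho^{-3s/2}.
\]
Since $3s/2<2$, integration over a disc of radius $C\rho$ gives \eqref{E:curve}.
\end{proof}

For $c\in\C^N$ and $0<\delta_i\le2$, let $Q_T=\{\zeta:|g_i(\zeta)-c_i|\le\delta_i\text{ for }i\in T\}$.

\begin{lemma}\label{L:box}
Assume the hypotheses of Theorem \ref{T:main}(a). There are $\eta,\ve,C>0$, independent of $c$ and of the $\delta_i$, such that the following hold.
\begin{enumerate}
\item[(i)] If $T\subset I$, $|I|=n-1$ and $m=n-|T|$, then
\[
\int_{E_I\cap Q_T\cap B_\rho}|dg_T|^2\,dV\le C\delta_T^2\rho^{2m},\qquad
\int_{E_I\cap Q_T\cap B_\rho}|dg_T|\,dV\le C\delta_T^2\rho^{2m-3/2}.
\]
\item[(ii)] If $|I|=n-1$, $j\in I$ and $T=I\setminus\{j\}$, then
\[
\int_{E_I\cap Q_I}|dg_T|\,dV\le C\delta_T^2\,\delta_j^{5/4}.
\]
\item[(iii)] If $|S|=n$ and $\delta_i\le\tau$ for $i\in S$, then $E_S\cap Q_S$ is covered by at most $C$ balls of radius $C\tau^{2\ve}$.
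\end{enumerate}
\end{lemma}

\begin{proof}
The compact sets $E_I$ decrease to $\sigma_I$ as $\eta\to0$. So it suffices to prove each statement with $E_I$, or $E_S$, replaced by a small ball $V$ about a point $a$ of $\sigma_I$, or $\sigma_S$. For (i) and (ii), apply Lemma \ref{L:curve} to the family of all linear perturbations of $g_I$. It covers every map obtained by adding $t\ell_i$ to the components $g_i$, where $\ell_i\in\{0,\zeta_1,\dots,\zeta_n\}$ and $0<t\le t_1$, for some $t_1>0$.

(i) Consider the finitely many maps $F=\big(g_T,(g_i+t_1\ell_i)_{i\in I\setminus T}\big)$. By multilinearity, each form $dg_T\wedge d\zeta_{k_1}\wedge\dots\wedge d\zeta_{k_{m-1}}$ is a linear combination, with constant coefficients, of the forms $dF$. Since $|T|+m-1\le n$, it follows that $|dg_T|\le C\sum_F|dF|$. Each $F$ maps $V\cap Q_T\cap B_\rho$ into a polydisc of volume at most $C\delta_T^2\rho^{2m-2}$. Now use Lemma \ref{L:curve} with $s=0$ and with $s=1$.

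(ii) Let $t=t_1\delta_j/2$, and consider the maps $F=(g_T,g_j+t\ell)$ with $\ell\in\{0,\zeta_1,\dots,\zeta_n\}$. As before, $t\,|dg_T|\le C\sum_F|dF|$. Since $|dg_T|$ is bounded,
\[
|dg_T|\le C|dg_T|^{3/4}\le C\delta_j^{-3/4}\sum_F|dF|^{3/4}.
\]
Each $F$ maps $V\cap Q_I$ into a polydisc of volume at most $C\delta_T^2\delta_j^2$. Now use Lemma \ref{L:curve} with $s=5/4$.

(iii) By (R2), the germ of $g_S$ at $a$ is finite, say of degree $d$. So each coordinate satisfies an equation $R_k(\zeta_k,g_S(\zeta))=0$ on $V$, where $R_k$ is a monic polynomial of degree $d$ in its first argument, with holomorphic coefficients. If $\zeta,\zeta'\in V\cap Q_S$, then $|R_k(\zeta_k,g_S(\zeta'))|\le C\tau$. Keep $\zeta'$ fixed. Each $\zeta_k$ then lies within $C\tau^{1/d}$ of one of $d$ fixed numbers.
\end{proof}

\section{The uniform estimate}\label{S:estimate}

This section proves Theorem \ref{T:main}(a). Fix $\eta$ and $\ve$ as in Lemma \ref{L:box}, and use this $\eta$ in Section \ref{S:formulas}. Let $\mathcal N$ be the open set where $|g_j|>1-\eta$ for at least $n$ indices $j$. It contains all the vertices.

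\subsection{The estimate near the vertices}

\begin{proposition}\label{P:vertex}
If $U$ is smooth near $\Pi_r$ and $z\in\Omega_r\cap\mathcal N$, then
\[
|U(z)-P_rU(z)|\le C\sup_{\Pi_r}|\dbar U|.
\]
\end{proposition}

\begin{proof}
Assume $|f|\le1$ on $\Pi_r$, and take $c_i=g_i(z)$ in Lemma \ref{L:box}. Let $\Gamma$ be a piece, and let $\tau$ be the $n$-th smallest of its scales $\delta_1,\dots,\delta_N$. By (P1), $K\subset Q_T$ for every $T$. Two bounds will be proved:
\begin{align}
|L_\Gamma(U)-\Gamma_{0,0}(z)U(z)|&\le C\tau^\ve&&\text{if }\tau\le\eta,\label{E:first}\\
|L_\Gamma(U)|&\le C\delta_j^{1/4}\tau^{-2}&&\text{if }\psi_j\text{ is outer}.\label{E:second}
\end{align}

For \eqref{E:first}, choose a set $S$ of $n$ indices with scales at most $\tau$. By (P2), $K\subset E_S$. So $K$ is covered by boundedly many balls $B_\rho$ with $\rho=C\tau^{2\ve}$.

Consider the term of \eqref{E:K1} indexed by $T$, and put $m=n-|T|$. Choose $I$ with $T\subset I\subset T\cup S$ and $|I|=n-1$. Then $K\cap E_T\subset E_I\cap Q_T$. By \eqref{E:hefer}, the integrand is at most a constant times
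\[
|dg_T|^2\,|\zeta-z|^{1-2m}+|dg_T|\,|\zeta-z|^{2-2m}.
\]
By Lemma \ref{L:box}(i), the part of $B_\rho$ where $|\zeta-z|\ge\rho$ contributes at most $C(\rho+\rho^{1/2})\le C\rho^{1/2}$ to this term. In the same way, the shell $2^{-\nu-1}\rho\le|\zeta-z|<2^{-\nu}\rho$ contributes at most $C(2^{-\nu}\rho)^{1/2}$. Summing over $\nu\ge0$ proves \eqref{E:first}.

For \eqref{E:second}, consider the term of \eqref{E:K2} indexed by $T$, and bound $|h_j\wedge h_T|$ by a constant. The largest scale among the $n$ indices of $T\cup\{j\}$ is at least $\tau$. There are two cases.

Suppose $\delta_j$ is this largest scale. Lemma \ref{L:box}(i), with $I=T$ and a ball containing $\Pi$, bounds the term by $C\delta_j^{-1}$. This is at most $C\delta_j\tau^{-2}\le C\delta_j^{1/4}\tau^{-2}$.

Otherwise the largest scale is $\delta_l>\delta_j$, for some $l\in T$. Then $\delta_j<2$, so $\delta_j\le\eta$, and $K\subset E_{\{j\}}$ by (P2). Put $T'=T\setminus\{l\}$ and $I=T'\cup\{j\}$. Then $K\cap E_T\subset E_I\cap Q_I$ and $|dg_T|\le C|dg_{T'}|$. Lemma \ref{L:box}(ii) bounds the term by $C\delta_j^{1/4}\delta_l^{-2}\le C\delta_j^{1/4}\tau^{-2}$. This proves \eqref{E:second}.

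Now let $\Gamma\ne\Gamma^*$ and $\delta=\delta(\Gamma)$. If $\tau\ge\min(\eta,\delta^{1/16})$, then \eqref{E:second} gives $|L_\Gamma(U)|\le C\delta^{1/8}$. Otherwise \eqref{E:first} gives $|L_\Gamma(U)|\le C\delta^{\ve/16}$. So the sum in \eqref{E:sum} is bounded, by \eqref{E:summable}. Finally, since $z\in\mathcal N$, the piece $\Gamma^*$ has $\tau=\delta_*\le\eta$, and \eqref{E:first} applies to it.
\end{proof}

\subsection{A maximum principle}
The next lemma is the reason that higher dimensional fibers need no hypothesis. Its proof uses only (R2).

\begin{lemma}\label{L:max}
There are $r_0<1$ and $C$ such that, for $r_0<r<1$ and $u\in C^1(\Omega_r)$,
\[
\sup_{\Omega_r}|u|\le\sup_{\Omega_r\cap\mathcal N}|u|+C\sup_{\Omega_r}|\dbar u|.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: if $|J|\le n$ and $a\in\sigma_J$, the fiber of $g_J$ has dimension $n-|J|$ at $a$.} For $|J|=n$ this is (R2). Use downward induction on $|J|$. Suppose $|J|<n$ and some irreducible component $X\ni a$ of the fiber has dimension greater than $n-|J|$. Since $X$ is connected and not compact, the compact set $X\cap\Pi$ is not open in $X$. So it contains a point where $|g_j|=1$ for some $j\notin J$. At that point the fiber of $g_{J\cup\{j\}}$ has dimension at least $\dim X-1$. This contradicts the inductive hypothesis.

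\emph{Step 2: curves of bounded area.} Let $a\in\Pi\setminus\mathcal N$ and $J=\{j:|g_j(a)|=1\}$, so that $|J|\le n-1$. By Step 1, linear functions can be adjoined to $g_J$ to give a map $F$ into $\C^{n-1}$ whose fiber has dimension one at $a$. The map $F$ is open near $a$. In generic linear coordinates, each germ $(F,\zeta_k)$ is finite at $a$. So each $\zeta_k$ has bounded multiplicity on the nearby fibers.

It follows that there is a ball $B(a,2\rho_a)\Subset W$ in which the part of any fiber lying in any $B_\rho$ has area at most $C_a\rho^2$. Shrink $\rho_a$ so that $F$ is open on this ball and $|g_j|<r_a<1$ there for $j\notin J$.

\emph{Step 3: a mean value inequality.} Assume $|\dbar u|\le1$, and let $r_a<r'<r$. Take $z\in\Omega_{r'}\cap B(a,\rho_a/2)$ such that $F(z)$ is a regular value of $F$ on $B(a,2\rho_a)$. Such points are dense, by Sard's theorem and the openness of $F$. Choose $R\in(\rho_a,3\rho_a/2)$ so that the sphere $|\zeta-z|=R$ is transverse to the fiber through $z$. Let $Y$ be the component containing $z$ of the part of this fiber in $\overline{B(z,R)}$. Then $Y$ is a compact bordered Riemann surface. It lies in $\Omega_{r'}$, since $g_J$ is constant on it.

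Let $\mathcal G$ be the Green function of $Y$ with pole at $z$, and let $\mu$ be harmonic measure at $z$. Stokes' theorem applied to $u\,\partial\mathcal G$ gives
\[
\Big|u(z)-\int_{bY}u\,d\mu\Big|\le C\int_Y|d\mathcal G|\,dA.
\]
The maximum principle gives $\mathcal G\le\log(R/|\zeta-z|)$. So $\{\mathcal G>\nu\}$ has area at most $C_ae^{-2\nu}$. The Dirichlet integral of $\mathcal G$ over $\{\nu<\mathcal G<\nu+1\}$ equals $2\pi$. Applying Cauchy--Schwarz on these sets and summing over $\nu\ge0$ gives $\int_Y|d\mathcal G|\,dA\le C_a$.

The coordinates are harmonic on $Y$, so $\int|\zeta|^2d\mu=|z|^2+R^2$. Hence, for $A>0$, the function $\Phi=|u|+A|\zeta|^2$ satisfies
\begin{equation}\label{E:strict}
\Phi(z)\le\sup_{\Omega_{r'}}\Phi+C_a-A\rho_a^2.
\end{equation}
By continuity, \eqref{E:strict} holds on all of $\Omega_{r'}\cap B(a,\rho_a/2)$.

\emph{Step 4.} Cover $\Pi\setminus\mathcal N$ by finitely many balls $B(a,\rho_a/2)$. Let $r_0$ be the largest $r_a$, and choose $A$ with $A\rho_a^2\ge C_a+1$ for each of these balls. The supremum of $\Phi$ over $\Omega_{r'}$ is finite. By \eqref{E:strict}, it equals the supremum over $\Omega_{r'}\cap\mathcal N$. Let $r'\to r$. The lemma follows by homogeneity.
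\end{proof}

\subsection{Passage to bounded data}\label{SS:passage}
Proposition \ref{P:vertex} and Lemma \ref{L:max} give, for $r$ near $1$ and $U$ smooth near $\Pi_r$,
\begin{equation}\label{E:apriori}
\|U-P_rU\|_{L^\infty(\Omega_r)}\le C\|\dbar U\|_{L^\infty(\Pi_r)}.
\end{equation}
Let $f$ be bounded and $\dbar$-closed on $\Omega$. Since $\Omega$ is pseudoconvex, $f=\dbar U$ for some distribution $U$, which is continuous by elliptic regularity. Applying \eqref{E:apriori} to mollifications of $U$ shows that $|U-P_rU|\le C\|f\|_\infty$ on $\Omega_r$.

The holomorphic functions $P_rU$ are therefore locally uniformly bounded as $r\to1$. By Montel's theorem they converge, along a fixed ultrafilter, to a holomorphic function $H$ on $\Omega$. Then $u=U-H$ solves $\dbar u=f$, satisfies $\|u\|_\infty\le C\|f\|_\infty$, and depends linearly on $f$. This proves Theorem \ref{T:main}(a).

\section{Other singularities obstruct the estimate}\label{S:necessity}

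\subsection{A necessary condition}

\begin{proposition}\label{P:necessary}
Let $\Omega$ be an analytic polyhedron, and let $|I|=n-1$. Suppose $a\in\sigma_I$ is not a vertex and the leaf $X$ through $a$ is reduced at $a$. Let $2<p\le\infty$; if $p<\infty$, assume that $\Omega$ is reduced.

Suppose that $\dbar u=f$ has a solution in $L^p(\Omega)$ for every $\dbar$-closed $(0,1)$-form $f$ with coefficients in $L^p(\Omega)$, or in $C(\overline\Omega)$ if $p=\infty$. Then $|dg_I|^{-(p-2)/(p-1)}$ is integrable on $X$ near $a$. For $p=\infty$ the exponent is $-1$.
\end{proposition}

\begin{proof}
By the open mapping theorem, solutions can be chosen with $\|u\|_p\le C\|f\|_p$. Write $F=g_I$, and rotate the $g_i$ so that $F(a)=\mathbf 1=(1,\dots,1)$. Here $X=F^{-1}(\mathbf 1)\subset W$, with its reduced structure; it is a Stein space.

Choose a ball $B\Subset W$ about $a$ such that $|g_j|<1$ on $\overline B$ for $j\notin I$, and $dF\ne0$ on $X\cap\overline B\setminus\{a\}$. Put $X^*=X\cap B\setminus\{a\}$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ on a smaller ball $B'$ about $a$. On the regular part of each fiber of $F$, define the holomorphic Leray form $\omega$ by $dF\wedge\omega=d\zeta_1\wedge\dots\wedge d\zeta_n$. Then $|\omega|$ is a constant multiple of $|dF|^{-1}$.

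Let $\alpha$ be a smooth $(0,1)$-form on $X^*$ with compact support $E\subset B'$. It will be shown that
\begin{equation}\label{E:dual}
\Big|\int_{X^*}\alpha\wedge\omega\Big|\le C\,\big\|\,|\alpha|\,|dF|^{-2/p}\big\|_{L^p(X^*)},
\end{equation}
with $C$ independent of $\alpha$. By duality, \eqref{E:dual} implies that $|dF|^{-1+2/p}\in L^{p'}(X^*\cap B')$, which is the conclusion.

\emph{Step 1: extension from the leaf.} Solve $\dbar v=\alpha$ on the open Riemann surface $X^*$. Then solve the Cousin problem for the cover $\{X^*,X\setminus E\}$ of $X$. This gives a function $v$ on $X$, holomorphic on $X\setminus E$, with $\dbar v=\alpha$ on $X^*$.

Near each point of $X\setminus E$, extend $v$ holomorphically to an open subset of $\C^n$ that misses $E$. Near each point of $E$, extend $v$ as $v\circ\pi$, where $\pi$ is a local holomorphic retraction onto $X^*$ with $\|d\pi\|\le2$. Patch these extensions $v_\nu$ with cutoff functions $\chi_\nu\ge0$ whose sum is $1$ near $X$, obtaining $U=\sum\chi_\nu v_\nu\in C^\infty(W)$. All the $v_\nu$ agree on $X$, so $\dbar U=\sum\chi_\nu\dbar v_\nu$ at points of $X$. Hence
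\begin{equation}\label{E:extension}
U|_X=v,\qquad|\dbar U|\le2|\alpha|\quad\text{at every point of }X,
\end{equation}
where $\alpha$ is extended by $0$.

The cutoffs can be chosen so that $U$ is holomorphic near each point of a given finite subset of $X\setminus E$. Include $a$ in this subset. If $p<\infty$, also include the zeros of $dF$ on $X\cap\Pi$, which are finite in number by (R1).

\emph{Step 2: concentration on the leaf.} For large $t$, put
\[
\Psi_t=\prod_{i\in I}\big(1+t(1-g_i)\big)^{-2n},\qquad f_t=\Psi_t\,\dbar U.
\]
On $\Pi$, $|1+t(1-g_i)|\ge\max(1,t|1-g_i|)$. So $f_t$ is smooth and $\dbar$-closed near $\Pi$. Moreover $|\Psi_t|\le1$ on $\Pi$, and $\Psi_t=O(t^{-2n})$ on $\Pi$ outside any neighborhood of $X$. It follows that
\begin{equation}\label{E:data}
\limsup_{t\to\infty}\,t^{2(n-1)/p}\|f_t\|_p\le C\,\big\|\,|\alpha|\,|dF|^{-2/p}\big\|_{L^p(X^*)}.
\end{equation}
For $p=\infty$, this is immediate from \eqref{E:extension}. For $p<\infty$, $F$ is a submersion along $X\cap\Pi\cap\supp\dbar U$. Then \eqref{E:data} follows from the coarea formula, \eqref{E:extension}, and the bound $\int_\C\max(1,t|\lambda|)^{-2np}dA\le Ct^{-2}$.

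\emph{Step 3: nearby fibers.} Let $\dbar u_t=f_t$ with $\|u_t\|_p\le C\|f_t\|_p$. The function $u_t$ is smooth in $\Omega$. Let $\Lambda_t$ be the polydisc $\{|\lambda_i-1+2/t|<1/t,\ i\in I\}$. For $\lambda\in\Lambda_t$, the set $X_\lambda=F^{-1}(\lambda)\cap B$ lies in $\Omega$. On it, $\Psi_t$ is a constant of modulus at least $4^{-2n(n-1)}$. For almost every $\lambda$, $dF$ has no zero on $X_\lambda$, and Stokes' theorem gives
\[
\Psi_t\int_{X_\lambda}\chi\,\dbar U\wedge\omega=-\int_{X_\lambda}u_t\,\dbar\chi\wedge\omega.
\]
Since $\dbar U$ vanishes near $a$, the integral on the left tends to $\int_{X^*}\alpha\wedge\omega$ as $\lambda\to\mathbf 1$.

Take absolute values and average over $\lambda\in\Lambda_t$. The map $F$ is a submersion along $X\cap\supp\dbar\chi$. So the coarea formula and H\"older's inequality bound the averaged right side by $Ct^{2(n-1)/p}\|u_t\|_p$, with $C$ independent of $\alpha$. Together with \eqref{E:data}, this proves \eqref{E:dual}.
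\end{proof}

\begin{lemma}\label{L:bad}
Suppose a leaf $X$ is reduced at $a$, and has a singularity there that is neither a node nor a cusp. Then $|dg_I(\zeta)|\le C|\zeta-a|^2$ for $\zeta\in X$ near $a$.
\end{lemma}

\begin{proof}
If $g_I$ has rank at most $n-3$ at $a$, all maximal minors of its Jacobian vanish to second order. Otherwise the rank is $n-2$. Then $X$ is a plane curve $\gamma(x,y)=0$, and $|dg_I|\approx|d\gamma|$ on $X$. If $\gamma$ vanishes to order at least $3$, the claim follows. If $\gamma$ vanishes to order $2$, then $\gamma=x^2-y^d$ in suitable coordinates, with $4\le d<\infty$. On $X$ this gives $|d\gamma|\le C|y|^{d/2}\le C|y|^2$.
\end{proof}

The function $|\zeta-a|^{-2}$ is not integrable on any complex curve through $a$. Thus Lemma \ref{L:bad} and Proposition \ref{P:necessary}, with $p=\infty$, prove Theorem \ref{T:main}(b). Note that this argument needs the leaf to be reduced only at the point $a$.

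\subsection{An example}\label{SS:example}
The polyhedron $\Omega_d$ in \eqref{E:example} is reduced. For $d\ge2$, the only singular point of a leaf is the origin, which is not a vertex. The leaf $z_1^d+z_2^d=0$ consists of $d$ lines, so it has a node exactly when $d=2$. By Theorem \ref{T:main}, the uniform estimate holds on $\Omega_d$ if and only if $d\le2$.

On these lines, $|d(z_1^d+z_2^d)|\approx|z|^{d-1}$. For $d\ge4$, Proposition \ref{P:necessary} shows that $\dbar u=f$ is not solvable in $L^p(\Omega_d)$ for some closed $f\in L^p$ whenever
\[
p\ge2+\frac2{d-3}.
\]
So H\"ormander's $L^2$ theorem does not extend to any fixed exponent $p>2$, even for polynomial polyhedra in $\C^2$ with three faces.

\begin{remark}
Transversality of the faces in the real sense does not prevent the obstruction. In $\C^3$, take $g_1=1+z_3$ and $g_2=1+iz_3+z_1^3+z_2^3$, and intersect with a small polydisc about $0$ with generic radii. The faces meet transversally, but the leaf through $0$ has a triple point.
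\end{remark}

\section{Generic polyhedra}\label{S:generic}

Fix a pseudoconvex open set $W'$ with $\Pi\subset W'\Subset W$. If $\tilde g$ is uniformly close to $g$ on $W'$, it defines an analytic polyhedron in $W'$. These are the perturbations meant in Theorem \ref{T:generic}.

\subsection{Proof of Theorem \ref{T:generic}(a) and (b)}
Two facts about jets of germs $(\C^n,0)\to(\C^l,0)$, $l\in\{n-1,n\}$, are used.

The first is Tougeron's theorem that finite contact determinacy holds in general; see \cite[\S5]{Wall}. It gives an integer $k\ge3$ and an algebraic set $Z'$ of $k$-jets, of codimension at least $n+1$, with the following property. If the jet of a germ lies outside $Z'$, its zero fiber is a complete intersection with at most an isolated singularity. For $l=n$ this fiber is a point, and for $l=n-1$ it is a reduced curve.

The second fact concerns $l=n-1$. The germs whose zero fiber is not smooth, a node or a cusp are described by a constructible set $Z$ of $3$-jets, and $Z$ has complex codimension at least $4$. Indeed, corank at least two has codimension $6$. Corank one has codimension $2$, and the fiber is then a plane curve $\gamma=0$ with no linear term. This curve has a node unless the quadratic part of $\gamma$ is degenerate, which is one more condition. It then has a cusp unless the quadratic part vanishes or the cubic part vanishes on its null line, which is at least one further condition.

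Write $Z$ and $Z'$ as finite unions of complex submanifolds. Let $P$ range over small polynomial maps $\C^n\to\C^N$ of degree at most $k$, and put $\tilde g=g+P$. The map sending $(\zeta,P)$ to the $k$-jet of $\tilde g$ at $\zeta$ is a submersion. Consider the submanifolds of jets obtained by requiring two things:
\begin{enumerate}
\item the nonconstant part of the jet of $\tilde g_I$ lies in a given stratum of $Z$ or $Z'$;
\item $|\tilde g_j|=1$ for all $j$ in a given set $J$.
\end{enumerate}
By Sard's theorem, for almost every $P$ the jet extension of $\tilde g$ is transverse to all of these. Fix such a $P$.

The set $Z'$ has real codimension greater than $2n$, so it is avoided. Hence the perturbed polyhedron is reduced.

Suppose a leaf of $\tilde g_I$ has a singularity other than a node or cusp at $a$. Let $J=\{j:|\tilde g_j(a)|=1\}\supset I$, and let $S$ be the submanifold through $a$ on which the jet of $\tilde g_I$ lies in the same stratum of $Z$. Then $\dim_\R S\le2n-8$. Transversality says that $(\log|\tilde g_j|)_{j\in J}$ is a submersion from $S$ to $\R^J$ at $a$.

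So $S$ contains points near $a$ where $|\tilde g_i|=1$ for $i\in I$ and $|\tilde g_j|<1$ for $j\notin I$. These points are not vertices, so Theorem \ref{T:main}(b) applies. Together with Theorem \ref{T:main}(a), this proves (a).

The existence of the submersion also forces $2n-8\ge|J|\ge n-1$, that is, $n\ge7$. This proves (b).

\subsection{Proof of Theorem \ref{T:generic}(c)}
Let $n\ge7$. Use coordinates $(x,y,t)\in\C^2\times\C^{n-2}$, write $t'=(t_3,\dots,t_{n-2})\in\C^{n-4}$, and put
\[
F=(t,\gamma),\qquad\gamma=x^2+y^4+t_1y^2+t_2y.
\]
Let $L\subset\C^{n-1}$ be spanned by $e_1+ie_2$, $e_3+ie_4$, $e_5+ie_6$ and $e_7,\dots,e_{n-1}$. Then $\dim L=n-4$ and $\re L=\R^{n-1}$. Choose an invertible matrix $A$ that maps the subspace $\{(0,0,t',0)\}$ onto $L$. Define a polyhedron by the $n-1$ components of $g_I=\mathbf 1+AF$, together with the $n$ coordinate functions.

Let $\tilde g$ be a small perturbation, and write $\tilde g_I=\mathbf 1+A(\tilde t,\tilde\gamma)$. In a fixed neighborhood of $0$, $(x,y,\tilde t)$ are coordinates. In these coordinates the equation $\tilde\gamma_x=0$ defines $x=\xi(y,\tilde t)$. The function $q(y,\tilde t)=\tilde\gamma(\xi,y,\tilde t)$ is close to $y^4+\tilde t_1y^2+\tilde t_2y$.

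By the implicit function theorem, the equations $q_y=q_{yy}=q_{yyy}=0$ determine $(y,\tilde t_1,\tilde t_2)$ as functions of $\tilde t'$. This gives a holomorphic map $\tilde t'\mapsto\zeta(\tilde t')$ that is close to $\tilde t'\mapsto(0,0,0,0,\tilde t')$. Since $q_{yyyy}\ne0$, the fiber of $\tilde g_I$ has the form \eqref{E:normal} with $d=4$ at each point $\zeta(\tilde t')$.

Before perturbation, the map $t'\mapsto(\log|g_i(\zeta(t'))|)_{i\in I}$ vanishes at $0$. It is a submersion there because $\re L=\R^{n-1}$. So the perturbed map also has a zero near $0$. The corresponding point lies on an edge and is not a vertex. Proposition \ref{P:necessary} and Lemma \ref{L:bad} show that the uniform estimate fails.

\section{Convex polytopes and Hartogs triangles}\label{S:polytopes}

\subsection{Convex polytopes}
For linear faces, the decomposition of Section \ref{SS:dyadic} needs no hypothesis at all.

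\begin{theorem}\label{T:polytope}
Let $\Omega\subset\C^n$ be a bounded open convex polytope and let $1\le p\le\infty$. For each $\dbar$-closed $(0,1)$-form $f\in L^p(\Omega)$ there is a function $u$ with $\dbar u=f$ and $\|u\|_p\le C\|f\|_p$, where $C$ depends only on $\Omega$.
\end{theorem}

\begin{proof}
Write $\Omega=\{\re\ell_j<0\}$, with $\ell_j$ complex affine and $|\ell_j|\le1$ on $\Omega$. Take $W=\C^n$, $g_j=e^{\ell_j}$, $\eta=1/4$, and
\[
h_j=\frac1{2\pi i}\,\frac{g_j(\zeta)-g_j(z)}{\ell_j(\zeta)-\ell_j(z)}\,d\ell_j.
\]
On $\Pi\times\Pi$ the quotient is bounded above and below in modulus. So $|\ell_i(\zeta)-\ell_i(z)|\le C\delta_i$ on $K$, for every $i$. Let $z$ range over a compact subset of $\Omega_r$, and use the same $\delta_*$ for all such $z$.

A term of \eqref{E:K2} vanishes unless the $n$ forms $d\ell_i$, $i\in T\cup\{j\}$, are independent. In that case its kernel is dominated by a function of $\zeta-z$ with $L^1$ norm at most $C\delta_j$. Choose $j$ with $\delta_j=\delta(\Gamma)$. As in \eqref{E:summable}, these norms have a bounded sum over all possible assignments of inner and outer scales.

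For $\Gamma^*$ use \eqref{E:K1}. Only sets $T$ with independent $d\ell_i$ contribute. Their kernels are again dominated by functions of $\zeta-z$ with bounded $L^1$ norm. This is because the integral of $|\zeta-z|^{1-2m}$ over $|\zeta-z|\le\operatorname{diam}\Omega$ is uniformly bounded on complex affine subspaces of dimension $m$.

By \eqref{E:sum} and Young's inequality, $\|U-P_rU\|_{L^p(\Omega_r)}\le C\|\dbar U\|_{L^p(\Pi_r)}$. Finish as in Section \ref{SS:passage}, starting from a solution $U\in L^p_{\mathrm{loc}}(\Omega)$.
\end{proof}

\subsection{Subdomains of the Hartogs triangle}
The change of variables used in \cite{CM1} carries Theorem \ref{T:main}(a) over to domains cut out of $\h=\{|z_1|<|z_2|<1\}$ by further inequalities.

\begin{corollary}
Let $\Omega\subset\D^2$ satisfy the hypotheses of Theorem \ref{T:main}(a). Then the uniform estimate holds on $\Omega'=\{z\in\h:(z_1/z_2,z_2)\in\Omega\}$.
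\end{corollary}

\begin{proof}
The map $\Phi(w)=(w_1w_2,w_2)$ is a biholomorphism from $\Omega\setminus\{w_2=0\}$ onto $\Omega'$, and it has bounded derivative. If $f$ is bounded and $\dbar$-closed on $\Omega'$, then $\Phi^*f$ is bounded and $\dbar$-closed off the line $w_2=0$. This line admits cutoff functions whose gradients tend to $0$ in $L^1$, so $\Phi^*f$ is $\dbar$-closed on all of $\Omega$. Solve on $\Omega$ and compose with $\Phi^{-1}$.
\end{proof}

\end{document}
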